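\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathtools}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\DeclareMathOperator{\Var}{Var}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\renewcommand{\d}{\mathrm d}
\newcommand{\1}{\mathbf 1}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title[Stochastic heat equation: a short proof]{A short proof of sharp regularity and small ball estimates for the stochastic heat equation on bounded domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hu and Lee recently studied the equation
\[
\partial_t u=\Delta u+(-\Delta)^{-\alpha/2}\dot W
\]
on a bounded domain with zero initial and boundary values. They obtained the condition for existence, H\"older regularity, two-sided variance bounds, strong local nondeterminism, exact moduli of continuity, a Chung-type law and matching small ball estimates. We give a short, self-contained proof of all these theorems. Upper bounds come from the maximum principle and a splitting of the noise in time. Lower bounds come from Duhamel's formula for one bump function. No boundary or gradient estimate for the heat kernel is imported, and no Fourier transform or harmonizable representation is needed. A uniform exterior ball condition replaces the assumption of a $C^2$ boundary.
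\end{abstract}

\maketitle

\section{Introduction}

Throughout, $D$ is a bounded domain of $\R^d$, $A=-\Delta$ is its Dirichlet Laplacian, and $\alpha>0$. This paper concerns the equation
\begin{equation}\label{SHE}
\begin{cases}
\partial_t u(t,x)=\Delta u(t,x)+\dot W_\alpha(t,x), & t>0,\ x\in D,\\
u(t,x)=0, & t=0\ \text{ or }\ x\in\partial D,
\end{cases}
\end{equation}
where $\dot W_\alpha=A^{-\alpha/2}\dot W$ and $\dot W$ is space-time white noise. Writing $P$ for the Dirichlet heat kernel, the mild solution \cite{Walsh,Dalang} is the Wiener integral
\begin{equation}\label{mild}
u(t,x)=\int_0^t\int_D P_{t-s}(x,y)\,W_\alpha(\d s,\d y).
\end{equation}

Exact moduli of continuity and Chung-type laws for anisotropic Gaussian fields were developed in \cite{MWX,LX}; an approach to the moduli through pairwise correlations is given in \cite{LZ}. For white noise on an interval, matching small ball bounds are in \cite{AJM} and space-time limit laws are in \cite{HL1}. For colored noise on compact manifolds, small ball bounds with different upper and lower exponents are in \cite{Chen}.

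The sharp results for \eqref{SHE} are due to Hu and Lee \cite{HL}, and theirs is the only earlier proof we know of. Its upper bounds rest on the two-sided heat kernel estimates of Riahi \cite{Riahi}, the gradient estimate of Zhang \cite{Zhang}, bounds on spectral sums, and a construction of curves near the boundary. Its lower bounds use a Fourier transform in time together with an eigenfunction expansion. The limit laws are then deduced from the theory of Lee and Xiao \cite{LX}, after a harmonizable representation has been built and estimated.

Our aim is to prove the same theorems without these tools.

\subsection{Main results}

Theorems \ref{thm:exist}--\ref{thm:sbp} below are Theorems 1.1--1.7 of \cite{HL}, with weaker assumptions on $D$. The central one is Theorem \ref{thm:optimal}. Put
\[
\theta=\alpha-\frac d2+1,\qquad d(x)=\operatorname{dist}(x,\partial D).
\]

\begin{theorem}[Dalang condition]\label{thm:exist}
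On any bounded domain, the integral \eqref{mild} exists at all points of $(0,\infty)\times D$ if and only if $\theta>0$.
\end{theorem}

The other results use the uniform exterior ball condition:
\begin{equation}\label{E}\tag{E}
\parbox{0.8\textwidth}{there is $R>0$ such that each point of $\partial D$ lies on the boundary of an open ball of radius $R$ disjoint from $D$.}
\end{equation}
It holds for bounded $C^2$ domains, which are the setting of \cite{HL}, and also for convex domains.

\begin{theorem}[H\"older regularity]\label{thm:reg}
Assume \eqref{E} and $\theta>0$. Some version of $u$ is locally H\"older continuous on $[0,\infty)\times D$, with every exponent below $(\theta\wedge1)/2$ in time and every exponent below $\theta\wedge1$ in space.
\end{theorem}

In the remaining statements we assume
\begin{equation}\label{H}\tag{H}
D\text{ satisfies \eqref{E}, and }0<\theta<1,
\end{equation}
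so that $d/2-1<\alpha<d/2$. For $z=(t,x)$ and $z'=(s,y)$, let
\[
\rho(z,z')=|t-s|^{\theta/2}+\sum_{i=1}^d|x_i-y_i|^\theta,\qquad
\sigma(z)=\big(\sqrt t\wedge d(x)\big)^\theta,\qquad Q=\frac{d+2}{\theta}.
\]

\begin{theorem}[Variance bounds and strong local nondeterminism]\label{thm:optimal}
Assume \eqref{H} and fix $T>0$. Uniformly in $z,z'\in[0,T]\times D$,
\begin{equation}\label{var}
\Var(u(z)-u(z'))\asymp\big[\rho(z,z')\wedge(\sigma(z)\vee\sigma(z'))\big]^2,
\qquad \Var u(z)\asymp\sigma(z)^2.
\end{equation}
If $0<\tau<T$ and $D'\subset D$ is compact, there is $c>0$ such that
\begin{equation}\label{SLND}
\Var(u(z)\mid u(z_1),\dots,u(z_n))\ge c\min_{1\le j\le n}\Var(u(z)-u(z_j))
\end{equation}
for all $n\ge1$ and $z,z_1,\dots,z_n\in[\tau,T]\times D'$.
\end{theorem}

The next four theorems refer to the continuous version of $u$.

\begin{theorem}[Exact local modulus of continuity]\label{thm:moc}
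Under \eqref{H}, each $z_0\in(0,\infty)\times D$ has a constant $K_0\in(0,\infty)$ such that
\[
\lim_{\varepsilon\to0^+}\ \sup_{0<\rho(z,z_0)\le\varepsilon}
\frac{|u(z)-u(z_0)|}{\rho(z,z_0)\sqrt{\log\log(1/\rho(z,z_0))}}=K_0\qquad\text{a.s.}
\]
\end{theorem}

\begin{theorem}[Exact uniform modulus of continuity]\label{thm:umoc}
Under \eqref{H}, each $T>0$ has a constant $K_1\in(0,\infty)$ such that
\[
\lim_{\varepsilon\to0^+}\ \sup_{\substack{z,z'\in[0,T]\times D\\0<\rho(z,z')\le\varepsilon}}
\frac{|u(z)-u(z')|}{\rho(z,z')\sqrt{\log(1/\rho(z,z'))}}=K_1\qquad\text{a.s.}
\]
\end{theorem}

\begin{theorem}[Chung's law of the iterated logarithm]\label{thm:lil}
Under \eqref{H}, each $z_0\in(0,\infty)\times D$ has a constant $K_2\in(0,\infty)$ such that
\[
\liminf_{\varepsilon\to0^+}\frac{(\log\log(1/\varepsilon))^{1/Q}}{\varepsilon}
\sup_{\rho(z,z_0)\le\varepsilon}|u(z)-u(z_0)|=K_2\qquad\text{a.s.}
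\]
\end{theorem}

\begin{theorem}[Small ball probability]\label{thm:sbp}
Under \eqref{H}, each $T>0$ has constants $K_3,K_4\in(0,\infty)$ such that, for $0<\varepsilon\le1$,
\[
\exp(-K_3\varepsilon^{-Q})\le\P\Big\{\sup_{[0,T]\times D}|u|\le\varepsilon\Big\}\le\exp(-K_4\varepsilon^{-Q}).
\]
\end{theorem}

Three observations shorten the proof.

First, we extend $u$ by zero outside $D$ and prove the single estimate $\Var(u(z)-u(z'))\lesssim\rho(z,z')^2$ on $[0,T]\times\R^d$. It contains the decay at the boundary and at time zero. The boundary enters only through Lemma \ref{lem:lip}, an instance of the two-point maximum principle that goes back to Kruzhkov; see \cite{IL,AC}.

Second, Duhamel's formula gives, for any test function $h$, an explicit Gaussian variable whose covariance with $u$ is $h$. Strong local nondeterminism then follows from the Cauchy--Schwarz inequality. Rescaled bumps have been used for this purpose since Pitt \cite{Pitt}, and \cite{HL1,HL} use them on the Fourier side. Applying the heat operator to a cutoff is a device that Dalang and Pu \cite{DP} used to study densities of suprema.

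Third, we bound increments by separating the recent noise from the older noise, a familiar kind of localization (compare \cite{FKM}). The same splitting provides the independence needed for Chung's law, so it replaces the harmonizable representation.

The Gaussian arguments in Section \ref{s:proofs} follow known patterns: chaining as in \cite{Talagrand}, successive conditioning and independent blocks as in \cite{MoR,MWX,LX}, and a zero-one law by series expansion as in \cite{MR,LZ}. We prove what we need of them. Beyond basic probability and the standard facts in Section \ref{s:heat}, we quote only Kolmogorov's continuity theorem and \v Sid\'ak's inequality.

The proofs also give the one-variable statements of \cite[Corollary 1.8]{HL}.

\begin{corollary}\label{cor}
Assume \eqref{H} and fix $t_0>0$ and $x_0\in D$. Theorems \ref{thm:moc}--\ref{thm:sbp} hold for $t\mapsto u(t,x_0)$ with $(\rho,Q)$ replaced by $(|t-s|^{\theta/2},2/\theta)$, and for $x\mapsto u(t_0,x)$ with $(\rho,Q)$ replaced by $(|x-y|^\theta,d/\theta)$.
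\end{corollary}

Section \ref{s:pre} sets up the kernel of the solution and proves the Lipschitz lemma. Sections \ref{s:exist}, \ref{s:reg} and \ref{s:optimal} contain the proofs of Theorems \ref{thm:exist}, \ref{thm:reg} and \ref{thm:optimal}. The other results are proved in Section \ref{s:proofs}.

\subsection{Notation}

We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and inner product of $L^2(D)$, and $\|\cdot\|_2$ for the norm of $L^2(\Omega)$. The letter $Z$ denotes a standard normal variable. The constants $c,C$, and those implicit in $\lesssim$ and $\asymp$, may depend on $D,\alpha,T$ and on a fixed base point. The parabolic distance between $z=(t,x)$ and $z'=(s,y)$ is $\ell(z,z')=|t-s|^{1/2}\vee|x-y|$. For $0<\theta<1$,
\begin{equation}\label{ell}
\ell^\theta\le\rho\le(d+1)\,\ell^\theta .
\end{equation}

\section{Preliminaries}\label{s:pre}

\subsection{Dirichlet heat kernel}\label{s:heat}

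Let $(f_n)$ be an orthonormal basis of $L^2(D)$ with $Af_n=\lambda_nf_n$ and $0<\lambda_1\le\lambda_2\le\cdots$. The $f_n$ are smooth in $D$, and $P_r(x,y)=\sum_ne^{-\lambda_nr}f_n(x)f_n(y)$; see \cite{Davies}. Under \eqref{E}, each $f_n$, extended by zero, is continuous on $\R^d$ \cite[Theorems 8.15 and 8.29]{GT}.

The heat kernel increases with the domain. Comparing $D$ with $\R^d$ and with the ball $B(x,\sqrt r)$, and using scaling, we get
\begin{equation}\label{diag}
P_r(x,x)\le(4\pi r)^{-d/2}\quad(r>0),\qquad
P_r(x,x)\ge c\,r^{-d/2}\quad(0<r\le d(x)^2).
\end{equation}
These are the only heat kernel bounds that we take for granted.

\subsection{A Lipschitz estimate}

\begin{lemma}\label{lem:lip}
Assume \eqref{E}, and let $m>0$ and $\kappa\ge2d/R$. Let $g\in C(\R^d)\cap C^2(D)$ vanish outside $D$, with $|g|\le m$ and $|\Delta g|\le\kappa^2m$ in $D$. Then
\[
|g(x)-g(y)|\le3m\kappa|x-y|\qquad\text{for all }x,y\in\R^d.
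\]
\end{lemma}

\begin{proof}
Take $m=1$ and set $\omega(s)=3(1-e^{-\kappa s})\le3\kappa s$.

We first show that $|g(x)|\le\omega(d(x))$ for $x\in D$. Let $B(a,R)$ be an exterior ball at a boundary point nearest to $x$, and put $b(y)=\omega(|y-a|-R)$, which is nonnegative on $\overline D$. Suppose that $g-b$ has a positive maximum over $\overline D$ at $y$. Then $y\in D$ and $b(y)<1$, so $s=|y-a|-R$ satisfies $e^{-\kappa s}>2/3$. Hence
\[
\Delta b(y)=3\kappa e^{-\kappa s}\Big(\frac{d-1}{|y-a|}-\kappa\Big)\le-\tfrac32\kappa^2e^{-\kappa s}<-\kappa^2\le\Delta g(y),
\]
which is impossible at a maximum of $g-b$. Thus $g(x)\le b(x)\le\omega(d(x))$, and the same holds for $-g$.

It follows that $\Phi(x,y)=g(x)-g(y)-\omega(|x-y|)$ is nonpositive unless both points lie in $D$. Suppose that $\Phi$ is positive somewhere. It then attains its maximum at some $(x,y)\in D\times D$ with $s=|x-y|>0$ and $\omega(s)<2$. So $e^{-\kappa s}>1/3$ and $\omega''(s)<-\kappa^2$. Choose an orthonormal basis of $\R^d$ with $e_1=(x-y)/s$. The second derivatives of $\Phi$ in the directions $(e_1,-e_1)$ and $(e_i,e_i)$, $2\le i\le d$, are nonpositive at $(x,y)$. Adding them gives
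\[
\Delta g(x)-\Delta g(y)\le4\omega''(s)<-4\kappa^2,
\]
contrary to $|\Delta g|\le\kappa^2$. Therefore $\Phi\le0$ everywhere.
\end{proof}

\subsection{Gaussian noise and stochastic integrals}

The noise $W_\alpha$ is the isonormal process for the norm $(\int_0^\infty\|A^{-\alpha/2}\phi(s)\|^2\,\d s)^{1/2}$. Equivalently, $W_\alpha(\phi)=W(A^{-\alpha/2}\phi)$, where $W$ is isonormal on $L^2((0,\infty)\times D)$. For $r>0$ and $x\in D$, define
\[
K_r(x)=A^{-\alpha/2}P_r(x,\cdot)=\sum_n\lambda_n^{-\alpha/2}e^{-\lambda_nr}f_n(x)f_n\ \in L^2(D),
\]
and set $K_r(x)=0$ if $r\le0$ or $x\notin D$. For $z=(t,x)\in[0,\infty)\times\R^d$, let $k_z(s)=K_{t-s}(x)$, $s>0$. The integral \eqref{mild} exists exactly when $k_z\in L^2((0,\infty)\times D)$, and then
\[
u(z)=W(k_z),\qquad \Var u(z)=\int_0^t\|K_r(x)\|^2\,\d r .
\]
This extends $u$ by zero outside $D$. For a Borel set $I\subset(0,\infty)$ of times, put $u_I(z)=W(\1_Ik_z)$. Disjoint sets $I$ give independent fields.

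Finally, if $0<\alpha'<\alpha$ and $u'$ is the solution with parameter $\alpha'$, the two kernels differ by the bounded operator $A^{-(\alpha-\alpha')/2}$. So $u$ exists whenever $u'$ does, and
\begin{equation}\label{compare}
\|u(z)-u(z')\|_2\le\lambda_1^{-(\alpha-\alpha')/2}\,\|u'(z)-u'(z')\|_2 .
\end{equation}

\section{Existence and kernel bounds}\label{s:exist}

\subsection{Proof of Theorem \ref{thm:exist}}

Since $\Gamma(\alpha)\lambda^{-\alpha}=\int_0^\infty q^{\alpha-1}e^{-\lambda q}\,\d q$, we have, for $x\in D$,
\[
\|K_r(x)\|^2=\frac1{\Gamma(\alpha)}\int_0^\infty q^{\alpha-1}P_{2r+q}(x,x)\,\d q .
\]
Keeping only $q\le r$ and using \eqref{diag} gives $\|K_r(x)\|^2\gtrsim r^{\theta-1}$ for $3r\le d(x)^2$. If $\theta\le0$, this is not integrable at $r=0$, so \eqref{mild} exists at no point of $(0,\infty)\times D$.

If $0<\theta<1$, then $0<\alpha<d/2$, and \eqref{diag} gives
\begin{equation}\label{K0}
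\|K_r(x)\|^2\lesssim\int_0^\infty q^{\alpha-1}(2r+q)^{-d/2}\,\d q=Cr^{\theta-1}\qquad(r>0),
\end{equation}
which is integrable at $0$. The case $\theta\ge1$ reduces to this one by comparison with some $\alpha'$ slightly below $d/2$. \qed

\subsection{Kernel bounds}

\begin{lemma}\label{lem:K}
Assume \eqref{H}. For $0<r\le T$ and $x,y\in\R^d$,
\[
\|\partial_rK_r(x)\|\lesssim r^{(\theta-3)/2},\qquad
\|K_r(x)-K_r(y)\|\lesssim r^{(\theta-2)/2}|x-y| .
\]
\end{lemma}

\begin{proof}
We have $\partial_rK_r(x)=-Ae^{-rA/2}K_{r/2}(x)$, and $\lambda e^{-r\lambda/2}\le1/r$ for $\lambda>0$. So the first bound follows from \eqref{K0}.

Let $\phi$ be a finite linear combination of the $f_n$ with $\|\phi\|=1$. Then $g(x)=\langle K_r(x),\phi\rangle$ is also such a combination, and $\Delta g(x)=\langle\partial_rK_r(x),\phi\rangle$ in $D$. By \eqref{K0} and the first bound, Lemma \ref{lem:lip} applies with $m=Cr^{(\theta-1)/2}$ and $\kappa=r^{-1/2}\vee(2d/R)\lesssim r^{-1/2}$. Taking the supremum over $\phi$ gives the second bound.
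\end{proof}

\section{H\"older regularity}\label{s:reg}

\subsection{Splitting the noise in time}

\begin{proposition}\label{prop:split}
Assume \eqref{H}. Let $z_0=(t_0,x_0)$ and $z=(t,x)$ lie in $[0,T]\times\R^d$. For $\varepsilon>0$, put $I(\varepsilon)=\{s>0:|s-t_0|\le2\varepsilon^{2/\theta}\}$. Then
\begin{align}
\|u_{I(\varepsilon)}(z)\|_2&\lesssim\varepsilon,\label{near}\\
\|u_{I(\varepsilon)^c}(z)-u_{I(\varepsilon)^c}(z_0)\|_2&\lesssim\varepsilon^{1-1/\theta}\rho(z,z_0)^{1/\theta}
\qquad\text{if }\rho(z,z_0)\le\varepsilon.\label{far}
\end{align}
Consequently, for every Borel set $I$,
\begin{equation}\label{incr}
\|u_I(z)-u_I(z_0)\|_2\le\|u(z)-u(z_0)\|_2\lesssim\rho(z,z_0).
\end{equation}
The implicit constants depend only on $D,\alpha,T$.
\end{proposition}

\begin{proof}
Let $\delta=\varepsilon^{1/\theta}$. The interval $I(\varepsilon)$ has length at most $4\delta^2$, and $r^{\theta-1}$ is decreasing. Hence \eqref{K0} gives $\|u_{I(\varepsilon)}(z)\|_2^2\lesssim\int_0^{4\delta^2}r^{\theta-1}\,\d r\lesssim\varepsilon^2$.

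For \eqref{far}, write $\ell=\ell(z,z_0)$, so that $\ell\le\rho(z,z_0)^{1/\theta}\le\delta$. If $s>t_0+2\delta^2$, then $k_z(s)=k_{z_0}(s)=0$. If $0<s<t_0-2\delta^2$, put $r=t_0-s$. Then $|t-t_0|\le\ell^2\le r/2$, and Lemma \ref{lem:K} gives
\[
\|k_z(s)-k_{z_0}(s)\|\lesssim\ell^2r^{(\theta-3)/2}+\ell\,r^{(\theta-2)/2}\lesssim\ell\,r^{(\theta-2)/2}.
\]
As $\theta<1$, the square of the left side of \eqref{far} is at most
\[
C\ell^2\int_{2\delta^2}^\infty r^{\theta-2}\,\d r\lesssim\ell^2\delta^{2\theta-2},
\]
which proves \eqref{far}. The first inequality in \eqref{incr} follows from the isometry. For the second, take $\varepsilon=\rho(z,z_0)$ and add \eqref{far} to \eqref{near} at $z$ and at $z_0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:reg}}

We use Kolmogorov's continuity theorem in the following form \cite[Theorem 1.4.1]{Kunita}. If a centered Gaussian field on a box satisfies $\|X(z)-X(z')\|_2\lesssim\ell(z,z')^\theta$ with $0<\theta<1$, then it has a version that is H\"older continuous with every exponent below $\theta/2$ in time and below $\theta$ in space.

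For $\theta<1$, apply this to \eqref{incr} on a box containing $[0,T]\times\overline D$. For $\theta\ge1$, \eqref{compare} and \eqref{incr} give $\|u(z)-u(z')\|_2\lesssim\ell(z,z')^{\theta'}$ for every $\theta'<1$ close to $1$, and we apply it with $\theta'$. \qed

\medskip
Under \eqref{H}, the same argument gives a continuous version of each $u_I$. We use these versions from now on.

\section{Optimal regularity}\label{s:optimal}

\subsection{Strong local nondeterminism}

\begin{proposition}\label{prop:SLND}
Let $D$ be any bounded domain and $0<\theta<1$. There is $C_0=C_0(d,\alpha)$ such that, for all $z,z_1,\dots,z_n\in[0,\infty)\times D$ and $a_1,\dots,a_n\in\R$,
\[
\Big\|u(z)-\sum_{j=1}^na_ju(z_j)\Big\|_2\ge\frac1{C_0}\Big[\sigma(z)\wedge\min_{1\le j\le n}\rho(z,z_j)\Big].
\]
The square of the right side is thus a lower bound for $\Var(u(z)\mid u(z_1),\dots,u(z_n))$.
\end{proposition}

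\begin{proof}
Write $z=(t,x)$ and $\delta=\sqrt t\wedge d(x)\wedge\min_j\ell(z,z_j)$. We may assume $\delta>0$. Fix $\psi\in C_c^\infty((-1,1)\times B(0,1))$ with $\psi(0,0)=1$, and set
\[
h(s,y)=\psi\Big(\frac{s-t}{\delta^2},\frac{y-x}{\delta}\Big),\qquad
F=(\partial_s-\Delta)h,\qquad \xi=W(A^{\alpha/2}F).
\]
Then $h\in C_c^\infty((0,\infty)\times D)$, $h(z)=1$, and $h(z_j)=0$ for all $j$. For any $z'=(t',x')\in[0,\infty)\times D$, the powers of $A$ cancel, and Duhamel's formula gives
\[
\E[\xi\,u(z')]=\int_0^{t'}\!\int_DP_{t'-s}(x',y)F(s,y)\,\d y\,\d s=h(z').
\]
Therefore
\[
1=\E\Big[\xi\Big(u(z)-\sum_ja_ju(z_j)\Big)\Big]\le\|\xi\|_2\,\Big\|u(z)-\sum_ja_ju(z_j)\Big\|_2 .
\]
To bound $\|\xi\|_2$, fix an integer $m\ge\alpha/2$. We have $(\delta^2\lambda)^\alpha\le1+(\delta^2\lambda)^{2m}$ for $\lambda>0$, and $A^m=(-\Delta)^m$ on $C_c^\infty(D)$. By the spectral theorem and scaling,
\[
\|\xi\|_2^2\le\delta^{-2\alpha}\iint\big(F^2+\delta^{4m}(\Delta^mF)^2\big)\,\d y\,\d s
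=C\delta^{-2\alpha}\,\delta^{-4}\,\delta^{d+2}=C\delta^{-2\theta}.
\]
The inequality now follows from \eqref{ell}. The last assertion holds because a Gaussian conditional variance is the squared distance to the span of the conditioning variables.
\end{proof}

\subsection{Proof of Theorem \ref{thm:optimal}}

Let $z=(t,x)$, and let $\bar x\in\partial D$ be nearest to $x$. Since $u(0,x)=u(t,\bar x)=0$, \eqref{incr} gives $\|u(z)\|_2\lesssim\sigma(z)$. Together with \eqref{incr}, this proves the upper bounds in \eqref{var}.

Proposition \ref{prop:SLND} with $n=1$ gives $\|u(z)-u(z')\|_2\gtrsim\rho(z,z')\wedge\sigma(z)$, and the same holds with $z$ and $z'$ exchanged. This is the first lower bound. The second is the case $z'=(0,x)$.

On $[\tau,T]\times D'$, the function $\sigma$ is bounded below and $\rho$ is bounded above. So Proposition \ref{prop:SLND} bounds the conditional variance below by $c\min_j\rho(z,z_j)^2$, and \eqref{incr} yields \eqref{SLND}. \qed

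\section{Proofs of Theorems \ref{thm:moc}--\ref{thm:sbp}}\label{s:proofs}

Assume \eqref{H}. Let $S=[0,T]\times D$ and $z_0=(t_0,x_0)\in(0,T)\times D$. For Theorems \ref{thm:moc} and \ref{thm:lil}, $z_0$ is given and we choose $T$; for the other two, $T$ is given and we choose $z_0$. Let $B_\rho(z,r)$ be the closed $\rho$-ball in $\R^{1+d}$. Fix $r_0\in(0,1]$ so small that $B_\rho(z_0,r_0)\subset S$ and $\sigma\ge r_0$ on this ball. Write
\[
M_X(z,r)=\sup_{z'\in S\cap B_\rho(z,r)}|X(z')-X(z)|,\qquad M(r)=M_u(z_0,r).
\]

Call a set $\eta$-separated if its points are at mutual $\rho$-distance at least $\eta$. A ball of radius $r$ has volume $cr^Q$. Comparing volumes gives, for $\mu\ge1$:
\begin{itemize}
\item[(V1)] An $(r/\mu)$-separated subset of $B_\rho(z,r)$ has at most $(3\mu)^Q$ points.
\item[(V2)] $B_\rho(z_0,r)$ has an $(r/\mu)$-separated subset $\{z_0,z_1,\dots,z_n\}$ with $n\ge\mu^Q/2$.
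\end{itemize}
For (V2), take a maximal separated set containing $z_0$ and a point at distance $r$ from $z_0$. Then $n+1\ge2\vee\mu^Q$.

\subsection{Three Gaussian lemmas}

\v Sid\'ak's inequality \cite{Sidak} states that
\[
\P\{|Y_i|\le b_i\text{ for all }i\}\ge\prod_i\P\{|Y_i|\le b_i\}
\]
for every finite, hence every countable, centered Gaussian family $(Y_i)$.

\begin{lemma}[Chaining]\label{lem:chain}
Let $z\in B\subset B_\rho(z,r)$ and $0<\gamma\le1$. Let $X$ be a continuous centered Gaussian field on $B$ with
\[
\|X(y)-X(y')\|_2\le L\rho(y,y'),\qquad\|X(y)-X(z)\|_2\le L\gamma^2r\qquad(y,y'\in B).
\]
Then $M_X=\sup_B|X-X(z)|$ satisfies, for all $\mu\ge1$,
\begin{align}
\P\{M_X>\mu\gamma r\}&\le Ce^{-c\mu^2},\label{tail}\\
\P\{M_X\le r/\mu\}&\ge e^{-C\mu^Q},\label{small}
\end{align}
where $c,C$ depend only on $L$ and $Q$.
\end{lemma}

For $\gamma=1$ the second hypothesis follows from the first. By \eqref{incr}, the lemma then applies to every $u_I$, with one value of $L$.

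\begin{proof}
Let $N_0=\{z\}$, and for $j\ge1$ let $N_j$ be a maximal $2^{-j}r$-separated subset of $B$. Join each $y\in N_j$ to a point $y'\in N_{j-1}$ within distance $2^{1-j}r$, and call $Y=X(y)-X(y')$ a link of level $j$. There are at most $3^Q2^{jQ}$ such links, and each has
\[
\|Y\|_2\le2Lr(2^{-j}\wedge\gamma^2)\le2L\gamma r2^{-j/2}.
\]
If, for each $j$, all links of level $j$ satisfy $|Y|\le b_j$, then $M_X\le\sum_jb_j$ by continuity.

For \eqref{tail}, take $b_j=\mu\gamma r2^{-j/4}/6$, whose sum is at most $\mu\gamma r$. The union bound gives
\[
\P\{M_X>\mu\gamma r\}\le C\sum_{j\ge1}2^{jQ}\exp(-c\mu^22^{j/2})\le Ce^{-c\mu^2}.
\]

For \eqref{small}, let $2^J\le\mu<2^{J+1}$ and take $b_j=r2^{-J-|j-J|/2}/12$, whose sum is at most $r/\mu$. \v Sid\'ak's inequality gives, with $i=j-J$,
\[
-\log\P\{M_X\le r/\mu\}\le(3\mu)^Q\sum_{i\in\mathbb Z}2^{iQ}\Big|\log\P\Big\{|Z|\le\frac{2^{i-|i|/2}}{24L}\Big\}\Big| .
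\]
The series converges, since the logarithm is $O(|i|)$ as $i\to-\infty$ and $O(\exp(-c2^i))$ as $i\to\infty$.
\end{proof}

\begin{lemma}[Conditioning]\label{lem:cond}
Let $z_1,\dots,z_n\in B_\rho(z_0,r_0)$ and $0<\varepsilon_j\le\min_{0\le i<j}\rho(z_i,z_j)$. Let $Y_j$ be a linear combination of $u(z_0),\dots,u(z_{j-1})$. For all $a_j>0$,
\[
\P\{|u(z_j)-Y_j|\le a_j\varepsilon_j\text{ for }1\le j\le n\}\le\prod_{j=1}^n\P\{|Z|\le C_0a_j\}.
\]
\end{lemma}

\begin{proof}
Note that $\varepsilon_n\le r_0\le\sigma(z_n)$. Given $u(z_0),\dots,u(z_{n-1})$, the variable $u(z_n)-Y_n$ is therefore Gaussian with standard deviation at least $\varepsilon_n/C_0$, by Proposition \ref{prop:SLND}. A Gaussian law of given variance gives most mass to $[-a,a]$ when it is centered. So the $n$th event has conditional probability at most $\P\{|Z|\le C_0a_n\}$, and induction finishes the proof.
\end{proof}

\begin{lemma}[Zero-one law]\label{lem:01}
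The limits in Theorems \ref{thm:moc}, \ref{thm:umoc} and \ref{thm:lil} are a.s.\ equal to constants $K_0,K_1,K_2\in[0,\infty]$.
\end{lemma}

\begin{proof}
The first two limits exist by monotonicity. By continuity, all three are measurable functions of countably many values of $u$ on $S$. A Lipschitz function has increments $O(\rho^{1/\theta})$ and $1/\theta>1$, so adding one to $u$ changes none of the limits.

Take an orthonormal basis $(e_j)$ of $L^2((0,T)\times D)$ made of products $a(s)f_n(y)$ with $a$ bounded. The variables $\xi_j=W(e_j)$ are independent, and $u(z)=\sum_j\xi_jh_j(z)$ in $L^2(\Omega)$ for $z\in S$, where
\[
h_j(t,x)=\lambda_n^{-\alpha/2}f_n(x)\int_0^te^{-\lambda_n(t-s)}a(s)\,\d s .
\]
Each $f_n$ is Lipschitz by Lemma \ref{lem:lip}, and hence so is each $h_j$. The limits are thus the same for $u-\sum_{j\le J}\xi_jh_j$, which depends only on $(\xi_j)_{j>J}$. As $J$ is arbitrary, Kolmogorov's zero-one law applies.
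\end{proof}

It remains to show that these constants are positive and finite.

\subsection{Proof of Theorem \ref{thm:moc}}

For a large constant $b$, \eqref{tail} gives $\P\{M(e^{-j})>be^{-j}\sqrt{\log j}\}\lesssim j^{-2}$. Apply the Borel--Cantelli lemma and consider $e^{-j-1}<\rho(z,z_0)\le e^{-j}$. This gives $K_0\le eb$.

Choose $z_j$ with $\rho(z_j,z_0)=e^{-j}$. For $1\le i<j$ we have $\rho(z_i,z_j)\ge e^{-i}-e^{-j}\ge e^{-j}$. By Lemma \ref{lem:cond}, for every large $J$,
\[
\P\big\{|u(z_j)-u(z_0)|\le C_0^{-1}e^{-j}\sqrt{\log j}\ \text{ for all }j\ge J\big\}
\le\prod_{j\ge J}\P\big\{|Z|\le\sqrt{\log j}\big\}=0,
\]
because $\sum_j\P\{|Z|>\sqrt{\log j}\}=\infty$. Hence $K_0\ge1/C_0$. \qed

\subsection{Proof of Theorem \ref{thm:umoc}}

Let $N_j$ be a maximal $e^{-j}$-separated subset of $S$. By (V1) it has $O(e^{jQ})$ points. For a large constant $b$, \eqref{tail} gives
\[
\P\Big\{\max_{y\in N_j}M_u(y,2e^{-j})>be^{-j}\sqrt j\Big\}\lesssim e^{-j}.
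\]
Any two points of $S$ with $e^{-j-1}<\rho(z,z')\le e^{-j}$ lie in one ball $B_\rho(y,2e^{-j})$ with $y\in N_j$. The Borel--Cantelli lemma gives $K_1\le2eb$.

For small $\varepsilon$, let $z_0,z_1,\dots,z_n$ be equally spaced along a coordinate direction, with $\rho(z_{j-1},z_j)=\varepsilon$ and $n=\lfloor r_0/\varepsilon\rfloor$. These points are $\varepsilon$-separated and lie in $B_\rho(z_0,r_0)$. Since $\P\{|Z|>\sqrt{\log(1/\varepsilon)}\}\ge\varepsilon^{2/3}$ for small $\varepsilon$, Lemma \ref{lem:cond} gives
\[
\P\Big\{\max_{1\le j\le n}|u(z_j)-u(z_{j-1})|\le C_0^{-1}\varepsilon\sqrt{\log(1/\varepsilon)}\Big\}\le(1-\varepsilon^{2/3})^n\longrightarrow0
\]
as $\varepsilon\to0$. If $K_1<1/C_0$, this probability would tend to $1$. Hence $K_1\ge1/C_0$. \qed

\subsection{Proof of Theorem \ref{thm:lil}}

Lemma \ref{lem:cond}, applied to the points in (V2) with $Y_j=u(z_0)$, gives
\[
\P\{M(r)\le r/\mu\}\le\P\{|Z|\le C_0\}^{\mu^Q/2}\qquad(r\le r_0,\ \mu\ge1).
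\]
For $r=e^{-j}$ and $\mu=b(\log j)^{1/Q}$ with $b$ large, these bounds are summable. So a.s.\ $M(e^{-j})>b^{-1}e^{-j}(\log j)^{-1/Q}$ for all large $j$. Since $M$ is nondecreasing, $K_2>0$.

For finiteness, let $\varepsilon_j=e^{-j^2}$ and $r_j=e^{-j}\varepsilon_j$. With $I(\cdot)$ as in Proposition \ref{prop:split}, write $u=v_j+w_j$, where
\[
v_j=u_{I(\varepsilon_j)\setminus I(\varepsilon_{j+1})},\qquad
w_j=u_{I(\varepsilon_{j+1})}+u_{I(\varepsilon_j)^c}.
\]
Both fields have the form $u_I$, and the $v_j$ are independent. Let $\mu_j=a(\log j)^{1/Q}$ with $a>0$ small. By \eqref{small}, $\P\{M_{v_j}(z_0,r_j)\le r_j/\mu_j\}\ge1/j$ for large $j$. By the second Borel--Cantelli lemma, a.s.\ infinitely many of these events occur.

For $z\in S\cap B_\rho(z_0,r_j)$, \eqref{near} and \eqref{far} give
\[
\|w_j(z)-w_j(z_0)\|_2\lesssim\varepsilon_{j+1}+\varepsilon_j^{1-1/\theta}r_j^{1/\theta}
=r_j\big(e^{-j-1}+e^{-(1/\theta-1)j}\big)\lesssim r_je^{-(1-\theta)j}.
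\]
Apply \eqref{tail} with $\gamma=e^{-(1-\theta)j/2}$ and $\mu=j$. It shows that a.s., for all large $j$,
\[
M_{w_j}(z_0,r_j)\le je^{-(1-\theta)j/2}r_j\le r_j/\mu_j .
\]
Thus a.s.\ $M(r_j)\le2r_j/\mu_j$ infinitely often. Since $\log\log(1/r_j)\sim2\log j$, we conclude that $K_2<\infty$. \qed

\subsection{Proof of Theorem \ref{thm:sbp}}

Let $r\ge1$ exceed the $\rho$-diameter of $S$. The field $u$ vanishes at $z=(0,x_0)$, so \eqref{small} with $B=S$ and $\mu=r/\varepsilon$ is the lower bound.

For the upper bound, take the points in (V2) with $r=r_0$ and $\mu=1/\varepsilon$. Lemma \ref{lem:cond} with $Y_j=0$, $\varepsilon_j=r_0\varepsilon$ and $a_j=1/r_0$ gives
\[
\P\Big\{\sup_S|u|\le\varepsilon\Big\}\le\P\{|Z|\le C_0/r_0\}^{\varepsilon^{-Q}/2}\qquad(0<\varepsilon\le1),
\]
as required. \qed

\subsection{Proof of Corollary \ref{cor}}

Replace $\R^{1+d}$ in this section by the line $\R\times\{x_0\}$ or by the hyperplane $\{t_0\}\times\R^d$, and $S$ by its intersection with that set. The stated metrics satisfy \eqref{ell} there, so Propositions \ref{prop:split} and \ref{prop:SLND} apply to them. Their balls have volume $cr^{2/\theta}$ and $cr^{d/\theta}$ respectively, which gives (V1) and (V2) with the new $Q$. The proofs are unchanged, with one exception. For the spatial small ball lower bound, use \eqref{small} with $B=\{t_0\}\times\overline D$ and with $z\in\{t_0\}\times\partial D$, where $u$ vanishes. \qed

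\end{document}
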